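\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{qst}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{{\bar\varepsilon}}
\newcommand{\f}{\varphi}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On axial algebras of Jordan type half without primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
An axis of Jordan type half is an idempotent whose eigenspaces multiply like the Peirce components of a Jordan algebra. The theory of algebras generated by such axes assumes that they are primitive, and Cuypers asked what can be done without this assumption. We answer his question for finite-dimensional real algebras with a positive definite Frobenius form.

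Suppose that the 1-eigenspace and the 0-eigenspace of each generating axis act by mutually commuting operators, as they do for primitive axes and in Jordan algebras. We prove that the algebra is then a direct sum of Euclidean Jordan algebras and Matsuo algebras of Hall triple systems. If we assume the Norton inequality instead, then the algebra is Jordan. Some condition is necessary: every finite-dimensional commutative algebra with a positive definite Frobenius form embeds in a simple one generated by three axes.
\end{abstract}

{\bf keywords:} axial algebra, Jordan algebra, Matsuo algebra, Peirce decomposition, Norton inequality

\section{Introduction}

Axial algebras are commutative algebras generated by idempotents whose eigenspaces multiply according to prescribed fusion rules. Hall, Rehren, and Shpectorov~\cite{HRS2015} abstracted them from Ivanov's Majorana algebras~\cite{Iv09}, which are modelled on the Griess algebra. Majorana algebras are real, have a positive definite form that associates with the product, and satisfy the Norton inequality. We study the fusion rules of Jordan algebras in this original setting.

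Let $A$ be a commutative, not necessarily associative, algebra. We write $L_a$ for the multiplication by $a$ and $A_\lambda=A_\lambda(a)$ for its $\lambda$-eigenspace. An idempotent $a$ is an {\it axis} (of Jordan type half) if $A=A_1\oplus A_0\oplus A_{1/2}$ and
$$A_1^2\subseteq A_1,\quad A_0^2\subseteq A_0,\quad A_1A_0=0,\quad (A_1+A_0)A_{1/2}\subseteq A_{1/2},\quad A_{1/2}^2\subseteq A_1+A_0.$$
It is {\it primitive} if $\dim A_1=1$. All idempotents of a Jordan algebra are axes. The Matsuo algebras of 3-transposition groups provide further examples.

Algebras generated by primitive axes were introduced in~\cite{HRS}. Gorshkov and Staroletov~\cite{GS} proved that three primitive axes generate a Jordan algebra of dimension at most nine. They asked whether Jordan algebras and factors of Matsuo algebras exhaust the class. Later work bounded the dimension for four generators~\cite{DRS} and determined the Matsuo algebras with Jordan factors~\cite{GMS}. It also showed that $[L_a,L_b]$ is a derivation for all pairs of primitive axes except one special kind~\cite{GSS,Des}. Primitivity is essential in all these papers, because it allows one to recover $L_a$ from an automorphism and a linear functional. Without primitivity, Yabe~\cite{Yabe} classified the algebras with two generators. Whether a theory can be developed in general is a problem of Cuypers, recorded in~\cite[Section~4.1]{GSh}.

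We call $A$ {\it Euclidean} if it is real, finite-dimensional, and has a positive definite symmetric bilinear form with $(pq,r)=(p,qr)$. An axis $a$ is a {\it Seress axis} if
$$[L_s,L_u]=0\quad\text{for all }s\in A_1(a),\ u\in A_0(a).$$
For $s=a$ this equality always holds and is known as the Seress Lemma. So every primitive axis is a Seress axis. Every idempotent of a Jordan algebra is also a Seress axis~\cite[Chapter~III]{Ja68}.

A 3-transposition group $(G,D)$ is of {\it Moufang type} if no two distinct elements of $D$ commute, that is, if its Fischer space is a Hall triple system. Our main result is the following classification.

\begin{theorem}\label{thm:1}
A Euclidean algebra is generated by Seress axes if and only if it is a direct sum of simple Euclidean Jordan algebras and Matsuo algebras $M(G,D)$ of finite 3-transposition groups of Moufang type. If a summand $M(G,D)$ is not Jordan, then its only Seress axes are $0$, $1$, $d$, and $1-d$, where $d\in D$.
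\end{theorem}

Thus every such algebra is spanned by primitive axes, although nothing is assumed about the 1-eigenspaces of the generators. The theorem on three generators extends as well.

\begin{cor}\label{cor}
A Euclidean algebra generated by three Seress axes is Jordan.
\end{cor}

The Seress property can be replaced by the {\it Norton inequality} $(p^2,q^2)\geq(pq,pq)$, and then the Matsuo algebras disappear.

\begin{theorem}\label{thm:2}
A Euclidean algebra that is generated by axes and satisfies the Norton inequality is Jordan.
\end{theorem}

The fusion rules alone impose no restriction on subalgebras, even for three generators.

\begin{theorem}\label{thm:3}
Every Euclidean algebra is a subalgebra of a simple Euclidean algebra generated by three axes.
\end{theorem}

Nor is it enough to require that the axes span the algebra. Proposition~\ref{p:polar} gives an infinite family of simple Euclidean algebras that are spanned by axes and do not occur in Theorem~\ref{thm:1}.

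\begin{rem}
We use positivity of the form throughout, and we make no claim about indefinite forms or other fields. In particular, the question from~\cite{GS} is answered here only for Euclidean algebras.
\end{rem}

\begin{qst}
Is every finite-dimensional simple complex algebra generated by Seress axes spanned by primitive axes?
\end{qst}

Section~2 fixes notation and collects basic facts. In Section~3 we describe how a pair of axes acts on the whole algebra and determine the obstruction to $[L_a,L_b]$ being a derivation. Theorem~\ref{thm:1} is proved in Section~4. Section~5 deals with axes that need not be Seress and contains the proofs of Theorems~\ref{thm:2} and~\ref{thm:3}.

\section{Preliminaries}\label{sec:2}

From now on $A$ is a Euclidean algebra. Every $L_p$ is then a symmetric operator, and $(pq,r)$ is a symmetric trilinear form.

\subsection{Axes and related objects}

For an axis $a$ we put $A_+=A_1+A_0$ and $A_-=A_{1/2}$. The components of $p\in A$ are denoted by $p_1$, $p_0$, $p_-$, and $p_+=p_1+p_0$. The letter $\e$ stands for $0$ or $1$, and $\be=1-\e$.

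In terms of the form, the fusion rules say that $(pq,r)=0$ for eigenvectors $p,q,r$ in two cases: when an odd number of them lie in $A_-$, and when one lies in $A_1$ and another in $A_0$. In particular, $L_p$ commutes with $L_a$ for $p\in A_+$.

Let $K$ be the compact group of orthogonal automorphisms of $A$, and let $\kk$ be its Lie algebra, which consists of the skew derivations. Every $K$-invariant subspace is $\kk$-invariant. The {\it Miyamoto involution} $\tau_a:p\mapsto p_+-p_-$ lies in $K$.

We use the following facts about a simple Euclidean Jordan algebra~\cite[Chapters~III--V]{FK}. Its identity is a sum of $r$ orthogonal primitive axes, where $r$ is the {\it rank}. The primitive axes span the algebra and form one orbit under the group generated by the maps $\exp[L_p,L_q]$. This orbit is a point if $r=1$ and a sphere if $r=2$. If $r\geq3$, it is a real, complex, quaternionic, or octonionic projective space of dimension $r-1$.

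\begin{defi}
Let $(G,D)$ be a 3-transposition group. Its diagram is the graph on $D$ in which noncommuting elements are adjacent. The Matsuo algebra $M(G,D)$ has the basis $D$, which consists of idempotents of norm $1$. For distinct $c,d\in D$, we set $cd=\frac14(c+d-c^d)$ and $(c,d)=\frac14$ if they are adjacent, and $cd=0$ and $(c,d)=0$ otherwise.
\end{defi}

The elements of $D$ are primitive axes and the form associates with the product~\cite{HRS}. For a finite group of Moufang type the form is clearly positive definite, and $|D|$ is a power of $3$~\cite{CH}.

\begin{lem}\label{l:spectra}
Let $(G,D)$ be a finite connected 3-transposition group not of Moufang type, and let $\rho$ be the least eigenvalue of its diagram.
\begin{enumerate}[(i)]
\item If $\rho\geq-4$, then the factor of $M(G,D)$ by the radical of the form is Jordan.
\item If $\rho\geq-2$, then $\rho=-2$ and, up to the centre, $G$ is $\Sym(m)$ with $m\geq4$.
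\end{enumerate}
\end{lem}
\begin{proof}
The groups were classified in~\cite{CH} and their spectra were found in~\cite{HS}; see also~\cite[Table~1]{GMS}. Claim (ii) is read off from the table. The condition $\rho\geq-4$ leaves the central types $\Sym(m)$, $2^{\bullet1}{:}\Sym(m)$, $3^{\bullet1}{:}\Sym(m)$, $O_6^-(2)$, $Sp_6(2)$, $O_8^+(2)$, $SU_4(2)$, $SU_5(2)$, ${}^+\Omega_6^-(3)$, and $4^{\bullet1}SU_3(2)'$. For each of them the factor is Jordan by~\cite[Theorem~1.1]{GMS}.
\end{proof}

\subsection{Derivations}

For a skew operator $E$ on $A$, consider the symmetric trilinear form
$$\Phi_E(p,q,r)=(Ep,qr)+(Eq,pr)+(Er,pq).$$
We have $\Phi_E(p,A,A)=0$ if and only if $[E,L_p]=L_{Ep}$. So $E\in\kk$ if and only if $\Phi_E=0$.

\begin{lem}\label{l:jordan}
The algebra $A$ is Jordan if and only if $[L_p,L_q]\in\kk$ for all $p,q\in A$.
\end{lem}
\begin{proof}
For $E=[L_p,L_q]$ we have $\Phi_E(r,r,r)=3(p,[L_{r^2},L_r]q)$.
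\end{proof}

We call a pair of axes $a,b$ {\it solid} if $[L_a,L_b]\in\kk$. The word comes from~\cite{GSS}, and its interpretation by derivations is due to Desmet~\cite{Des}.

Fix an axis $a$. For $v\in A_-$ put $\partial_v=2[L_v,L_a]$ and $\Phi_v=\Phi_{\partial_v}$. Then $2[L_p,L_a]=\partial_{p_-}$ for every $p$, and
\begin{equation}\label{eq:d}
\partial_vp=vp_1-vp_0+(vp_-)_0-(vp_-)_1,\qquad \partial_va=\tfrac12v.
\end{equation}
For $p,q\in A_\e$ define the symmetric operator
$$\delta(p,q)=L_pL_q+L_qL_p-L_{pq}\quad\text{on }A_-.$$

\begin{lem}\label{l:basic}
Let $v,w\in A_-$, $p,q\in A_\e$, and $r\in A_\be$.
\begin{enumerate}[(i)]
\item $\Phi_v(A_+,A_+,A_+)=\Phi_v(A_+,A_-,A_-)=\Phi_v(a,A,A)=0$.
\item $\Phi_v(p,q,w)=\pm(\delta(p,q)v,w)$.
\item If $a$ is Seress, then $\Phi_v(A_1,A_0,A)=0$ and $\delta(p,q)$ commutes with $L_r$.
\end{enumerate}
\end{lem}
\begin{proof}
The first two equalities in (i) hold because $\tau_a\partial_v\tau_a=-\partial_v$. Formula~\eqref{eq:d} gives (ii) and the equality $\Phi_v(p,r,w)=\pm([L_p,L_r]v,w)$. The remaining claims follow from these two formulas.
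\end{proof}

\begin{lem}\label{l:sep}
If $a$ is Seress, $p,q\in A_+$, and $[L_p,L_q]\in\kk$, then $[L_{p_\e},L_q]\in\kk$.
\end{lem}
\begin{proof}
Put $E_\e=[L_{p_\e},L_q]=[L_{p_\e},L_{q_\e}]$. This operator kills every $r\in A_\be$ and commutes with $L_r$, so $\Phi_{E_\e}(A_\be,A,A)=0$. Since $\Phi_{E_0}+\Phi_{E_1}=0$, both forms vanish on $A_+\times A\times A$. They also vanish on $A_-\times A_-\times A_-$, because $E_\e$ commutes with $\tau_a$.
\end{proof}

\subsection{Ideals}

The orthogonal complement of an ideal is an ideal. Hence a Euclidean algebra generated by axes is a direct sum of simple ideals. The projections of axes, or of Seress axes, to a summand are of the same kind. So it suffices to prove Theorems~\ref{thm:1} and~\ref{thm:2} for simple algebras.

\begin{lem}\label{l:span}
Let $A$ be simple and generated by a set $X$ of axes. Let $Y\subseteq X$ be a nonempty $K$-invariant set of nonzero axes with span $S$. Suppose that for all $a\in Y$ and $d\in X$ the components of $d$ with respect to $a$ satisfy $d_1\in\R a$ and $d_-\in S$. Then $S=A$.
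\end{lem}
\begin{proof}
Let $B$ be the space of all $p$ such that $p_1\in\R a$ and $p_-\in S$ for every $a\in Y$. It is $K$-invariant and contains $X$, hence $S$. Also $BS\subseteq S$, since $ap=p_1+\frac12p_-$. For $p,q\in B$ we get $(pq)_-=p_+q_-+q_+p_-\in S$. Moreover, $(pq)_1=p_1q_1+(p_-q_-)_1\in\R a$, because $p_-q_-\in S$. Thus $B$ is a subalgebra, so $B=A$ and $S$ is an ideal.
\end{proof}

\section{The action of two axes}\label{sec:3}

In this section $a$ and $b$ are axes, components are taken with respect to $a$, and $v=b_-$. Put $\theta=\tau_b\tau_a$, $x_{2k}=\theta^ka$, and $x_{2k+1}=\theta^kb$. Then $\tau_{x_k}=\theta^k\tau_a$ maps $x_l$ to $x_{2k-l}$. Let $T_k=2L_{x_k}-1$.

\subsection{Angles and modules}

The operators $T_0$ and $T_1$ satisfy the Dolan--Grady relations, so the next lemma is a form of the known decomposition of representations of the Onsager algebra~\cite{Dav}. We include a direct proof.

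\begin{lem}\label{l:onsager}
There are finitely many numbers $\f\in(0,\pi)$, called the angles of the pair, and symmetric operators $Z,Z',X_\f,Y_\f$ such that
$$T_k=Z+(-1)^kZ'+\sum_\f(\cos k\f\,X_\f+\sin k\f\,Y_\f).$$
The operator $R_\f=[X_\f,Y_\f]$ is nonzero, $[X_\f,R_\f]=Y_\f$, and $[Y_\f,R_\f]=-X_\f$. Operators with different angles commute, and $Z,Z'$ commute with all the operators above.
\end{lem}
\begin{proof}
Since $x_{k+m}+x_{k-m}\in A_+(x_k)$, we have
\begin{equation}\label{eq:comm}
[T_k,T_{k+m}+T_{k-m}]=0.
\end{equation}
In particular, $R=[T_k,T_{k+1}]$ does not depend on $k$. The operator $T_{k+1}$ has no block between the eigenspaces of $T_k$ for $1$ and $-1$, so $[T_k,R]=\frac12(T_{k+1}-T_{k-1})$.

As $\theta$ is orthogonal, $T_k=\sum_\lambda e^{ik\lambda}F_\lambda$ is a finite sum over $\lambda\in\R/2\pi\mathbb Z$ with complex operators $F_\lambda$. The last relation reads $[F_\lambda,R]=i\sin\lambda\,F_\lambda$.

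Comparing coefficients in~\eqref{eq:comm}, we get $[F_\lambda,F_\mu]=0$ if $\sin\mu=0$, and $[F_\lambda,F_\mu]=-[F_{\lambda+2\mu},F_{-\mu}]$ otherwise. If these two commutators are nonzero, then their eigenvalues under $[\,\cdot\,,R]$ agree. The difference of the eigenvalues is $\pm2i\sin\mu\,(\cos(\lambda+\mu)-1)$. Hence $[F_\lambda,F_\mu]=0$ unless $\mu=-\lambda\notin\{0,\pi\}$.

Put $Z=F_0$ and $Z'=F_\pi$. For $\f\in(0,\pi)$ with $F_\f\neq0$, put $X_\f=F_\f+F_{-\f}$ and $Y_\f=i(F_\f-F_{-\f})$. Then $R=\sum\sin\f\,R_\f$, so $[F_{\pm\f},R_\f]=\pm iF_{\pm\f}$, and the lemma follows.
\end{proof}

The element $\sigma=ab-\frac12(a+b)=\frac12(b_1-b_0-a)$ lies in $A_+(a)$ and, by symmetry, in $A_+(b)$. Thus $L_\sigma$ commutes with every $T_k$. We have
\begin{equation}\label{eq:b}
b_1=\sigma+\tfrac12(a+b_+),\quad b_+=\tfrac12(x_1+x_{-1}),\quad v=\tfrac12(x_1-x_{-1}).
\end{equation}
Fix an orthogonal decomposition of $A$ into irreducible modules for $T_0$, $T_1$, and $L_\sigma$. We refer to its summands simply as {\it modules}. By~\eqref{eq:b} they are invariant under multiplication by $b_1$, $b_0$, and $v$.

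The operators $X_\f,Y_\f,R_\f$ span a copy of $\mathfrak{sl}_2(\R)$. Let $U_\f$ be its natural representation, on which $X_\f$ has the eigenvalues $\pm\frac12$. Since the eigenvalues of $T_0$ lie in $\{-1,0,1\}$, each module is 1-dimensional or is isomorphic to one of
$$U_\f,\qquad S^2U_\f,\qquad U_\f\otimes U_\psi\quad(\f\neq\psi).$$
The last two kinds meet both $A_1$ and $A_0$ in a line.

On a module $U_\f$, the operator $L_a$ has the eigenvalues $\frac12$ and $\e$, and $L_b$ has the eigenvalues $\frac12$ and $\kappa$, where $\e,\kappa\in\{0,1\}$. We call $(\e,\kappa)$ the {\it type} of the module. The angle and the type determine the action of $T_0$ and $T_1$ up to isomorphism. Here $\tau_a$ and $\tau_b$ are reflections, $\theta$ is a rotation through $\f$ or $\f+\pi$, and $R_\f^2=-\frac14$. Let $W=W^0\oplus W^1$ be the sum of all 2-dimensional modules, where $W^\e$ collects those that meet $A_\e$.

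By Lemma~\ref{l:onsager},
$$[T_k,T_{k+m}]=\sum_\f\sin m\f\,R_\f.$$
So interchanging $a$ and $b$ preserves the angles and $W$, and replaces $R_\f$ with $-R_\f$.

\begin{lem}\label{l:v}
The following statements hold.
\begin{enumerate}[(i)]
\item There are $v_\f\in A_-$ with $R_\f=-2\partial_{v_\f}$ and $(x_m)_-=\sum\sin m\f\,v_\f$.
\item $v_\f$ is an eigenvector of $L_\sigma$, $b_1v_\f=\frac{1+\cos\f}4v_\f$, and $b_0v_\f=\frac{1-\cos\f}4v_\f$.
\item $\Phi_{R_\f}(c,A,A)=0$ for $c\in A_+(a)\cap A_+(b)$.
\item $\Phi_v(p,A,A)=0$ if $p$ is $b_1$, $b_0$, $v$, or some $x_k$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $[T_0,T_m]=-2\partial_{(x_m)_-}$. The sequences $\sin m\f$ are linearly independent, and the map $w\mapsto\partial_w$ is injective by~\eqref{eq:d}. This gives (i).

By~\eqref{eq:b}, $\sigma a=\frac12(b_1-a)=\frac12\sigma-\frac14x_0+\frac18(x_1+x_{-1})$. By symmetry the same formula holds with all indices shifted by $k$. Taking components in $A_-$, we get $\sigma v_\f=\frac{\cos\f-1}4v_\f$. The equality $b^2=b$ gives $b_+v=\frac12v$. Since $L_{b_+}$ commutes with $L_\sigma$, also $b_+v_\f=\frac12v_\f$. Now (ii) follows from~\eqref{eq:b}.

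In (iii), $L_c$ commutes with all $L_{x_k}$, and so $[L_a,L_{x_m}]c=c(ax_m)-c(x_ma)=0$. Thus $R_\f$ kills $c$ and commutes with $L_c$.

Finally, (iv) holds for $p=a$ and $p=b$ by Lemma~\ref{l:basic}(i), hence for all $x_k$. It holds for $\sigma$ by (iii), and it remains to use~\eqref{eq:b}.
\end{proof}

\begin{lem}\label{l:vanish}
Let $R$ be a linear combination of the $R_\f$ and let $\Phi=\Phi_R$. Suppose that $\Phi(A_1(x),A_0(x),A)=0$ for $x=a,b$.
\begin{enumerate}[(i)]
\item $\Phi(w,A,A)=0$ for every $w$ fixed by $\theta$.
\item Let $M$ be a subspace invariant under $\tau_a$ and $\tau_b$. If $\Phi(A_+(x),A_+(x),M)=0$ for $x=a,b$, then $\Phi(A,A,M)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The fixed space of $\theta$ is the sum of $A_+(a)\cap A_+(b)$ and $A_-(a)\cap A_-(b)$. By Lemma~\ref{l:v}(iii), we may assume that $w$ lies in the second space. Then all $T_k$ kill $w$, so $Rw=0$, and $E=[R,L_w]$ satisfies $(Ep,q)=-\Phi(w,p,q)$.

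Both $R$ and $L_w$ anticommute with $\tau_a$, so $E$ commutes with $\tau_a$. By hypothesis, $E$ has no block between $A_1$ and $A_0$. Therefore $E$ commutes with $L_a$, and likewise with $L_b$. Hence $[R,[R,L_w]]=0$. Since $R$ is skew, it follows that $E=0$.

For (ii), let $\tau=\theta^k\tau_a$. It changes the sign of $\Phi$, and the hypothesis holds for every $x_k$. So for $p,q\in A$ and $r\in M$,
$$0=\Phi(p+\tau p,q+\tau q,r)=\Phi(p,q,r)+\Phi(\tau p,q,r)+\Phi(p,\tau q,r)-\Phi(p,q,\tau r).$$
Take the mean over $k=1,\dots,n$ and let $n\to\infty$. The means of $\theta^k$ tend to the projection on the fixed space of $\theta$, so the last three terms vanish by (i).
\end{proof}

\subsection{Pairs of Seress axes}

\begin{prop}\label{p:pair}
Suppose that $a$ and $b$ are Seress axes.
\begin{enumerate}[(i)]
\item $\Phi_{v_\f}(A,A,W^\perp)=0$ for every angle $\f$.
\item $(W^\perp W^\perp,W)=0$.
\item Let $M_1,M_2,M_3$ be 2-dimensional modules with $(M_1M_2,M_3)\neq0$. Then they have the same type and the same angle $\f\in\{\pi/3,2\pi/3\}$. They can be identified with $\mathbb C$ so that the trilinear form is a real multiple of $\operatorname{Re}(z_1z_2z_3)$ and $R_\f$ acts on all three by the same imaginary scalar.
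\end{enumerate}
In particular, the pair is solid if and only if $(WW,W)=0$.
\end{prop}
\begin{proof}
(i) Let $p,q\in A_\e$ and $r\in A_\be$. Put $\delta=\delta(p,q)$ and $n=\delta v$. The fusion rules of $b$ imply that $T=T_1$ satisfies
$$(T^2r,pq)+(T^2p,qr)+(T^2q,pr)=(r,pq)+2((Tp)(Tq),r),$$
as one checks on triples of eigenvectors of $T$. Here $pr=qr=0$ and $(r,pq)=0$, so this equality becomes $(rv,(pq)v)=2(r(pv),qv)$. As $L_r$ commutes with $L_p$ and $L_q$, we obtain
\begin{equation}\label{eq:n}
(n,rv)=0\quad\text{for all }r\in A_\be.
\end{equation}
By Lemmas~\ref{l:v}(iv) and~\ref{l:basic}(ii), $b_\be(rv)+r(b_\be v)=(b_\be r)v$. The two terms on the left have the same inner product with $n$, since $\delta$ is symmetric and commutes with $L_r$ and $L_{b_\be}$. So~\eqref{eq:n} also gives $(n,b_\be(rv))=0$.

Let $M$ be a module containing a nonzero $r\in A_\be$. Then $M\cap A_-$ is spanned by $rv$ and $b_\be(rv)$. This is clear if $\dim M\leq3$. In $U_\f\otimes U_\psi$, the vector $rv$ has nonzero coordinates on the two tensor weight vectors spanning $M\cap A_-$. On these vectors $L_{b_+}$ has the distinct eigenvalues $\frac12\pm\frac14(\cos\f-\cos\psi)$, and by~\eqref{eq:b} the operator $L_{b_\be}$ differs from $\frac12L_{b_+}$ by a scalar there. This proves the assertion. Hence $n\perp M$, and so $n$ lies in the sum of $W^\e$ and the 1-dimensional modules contained in $A_-$.

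By Lemma~\ref{l:v}(ii), the vectors $n_\f=\delta v_\f$ are eigenvectors of $L_{b_\be}$, with distinct eigenvalues in $(0,\frac12)$. Since $n=\sum\sin\f\,n_\f$, each of them lies in the same sum.

Let $z\in A_-$ span a module. If $z\in A_-(b)$, then $(n_\f,z)=0$ by Lemma~\ref{l:vanish}(i). Otherwise $z\in A_\kappa(b)$ with $\kappa\in\{0,1\}$. Then $vz=0$ and $b_1z=(ab)z=b(az)=\frac\kappa2z$, whence also $b_0z=\frac\kappa2z$. So again $(n_\f,z)=0$.

Thus $n_\f\in W$. With Lemma~\ref{l:basic} this gives $\Phi_{v_\f}(A_+,A_+,W^\perp)=0$. The same holds with respect to $b$, and Lemma~\ref{l:vanish}(ii) yields (i).

(ii) By (i), the trilinear form on $W\times W^\perp\times W^\perp$ is invariant under $\exp(2\pi\sum_\f R_\f)$. This operator is $-1$ on $W$ and $1$ on $W^\perp$.

(iii) Identify $M_j$ with $\mathbb C$ so that $\tau_a$ is the conjugation. Then $\theta$ is the multiplication by some nonreal $\zeta_j$. The trilinear form is invariant under $\theta$ and $\tau_a$, and at most one of the four products $\zeta_1\zeta_2^{\pm1}\zeta_3^{\pm1}$ equals $1$. So after conjugating some identifications, $\zeta_1\zeta_2\zeta_3=1$ and the form is a nonzero real multiple of $\operatorname{Re}(z_1z_2z_3)$.

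The form does not vanish on the triple of vectors $1$, fixed by $\tau_a$, nor on the triple of vectors $\zeta_j^{1/2}$, fixed by $\tau_b$. By the fusion rules, the three modules have the same type $(\e,\kappa)$.

Let $\f$ be the angle of one of them. Then $R_\f$ acts on $M_j$ as $im_j/2$, where $m_j=\pm1$ if $M_j$ has angle $\f$ and $m_j=0$ otherwise. For these modules $\zeta_j=\zeta^{m_j}$ with a common $\zeta$. If $m_1+m_2+m_3=0$, then two of the $\zeta_j$ are mutually inverse and the third is $1$, which is false. Hence $\Phi_{v_\f}$ is a nonzero multiple of $\operatorname{Im}(z_1z_2z_3)$.

Evaluating at $(1,1,i)$, we see that some $n_\f$ is not orthogonal to $M_3\cap A_-$. So $\f$ is determined by the eigenvalue of $L_{b_\be}$ on this line, and the three angles are equal. Now $\zeta^{m_1+m_2+m_3}=1$ forces $m_1=m_2=m_3$ and $\zeta^3=1$. This proves (iii). The last claim follows from (i) and (iii).
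\end{proof}

The next statement is the source of primitive axes. The obstruction to solidity is a totally symmetric form, and this symmetry forces $A_1$ or $A_0$ to act commutatively on its support.

\begin{prop}\label{p:char}
Suppose that $a$ and $b$ are Seress axes and the pair is not solid. Then for some $\e$ there is a nonzero algebra homomorphism $\chi:A_\e\to\R$ such that $v$ is not orthogonal to
$$W'=\{w\in A_-\mid rw=\tfrac12\chi(r)w\text{ for all }r\in A_\e\}.$$
\end{prop}
\begin{proof}
Let $\pi_\e$ be the orthogonal projection on $W^\e$, and let $p\in A_\e\cap W$. By Proposition~\ref{p:pair}, on $A_-$ we have $L_p=\Gamma_p+L_p'$. Here $\Gamma_p=\pi_\e L_p\pi_\e$, and $L_p'$ maps each of $W$ and $W^\perp$ into the other.

We claim that $\Gamma_p$ commutes with $L_r$ for every $r\in A_\be$. If $r\in W^\perp$, then $L_r$ preserves $W$ and $W^\perp$, and the claim is the block diagonal part of $[L_r,L_p]=0$. If $r\in W$, then the off-diagonal part is $[L_r',\Gamma_p]+[\Gamma_r,L_p']=0$. Applying it to $W^\e$, we get $L_r'\Gamma_p=0$. Also $\Gamma_r\Gamma_p=0$. So $L_r\Gamma_p=0$, and $\Gamma_pL_r=0$ by transposition. The claim follows.

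Define a symmetric trilinear form on $A_-$ by
$$\gamma_\e(w,w',w'')=\Phi_v(\pi_\e w,\pi_\e w',\pi_\e w'').$$
By Proposition~\ref{p:pair}(iii), it equals $3(\Gamma_pw,w')$ with $p=\partial_v\pi_\e w''$. Hence $L_r$, for $r\in A_\be$, can be moved from any argument of $\gamma_\e$ to any other. For $r,r'\in A_\be$ this gives
$$\gamma_\e(r(r'w),w',w'')=\gamma_\e(w,rw',r'w'')=\gamma_\e(r'(rw),w',w'').$$
Let $N_\e\subseteq W^\e$ be the orthogonal complement in $A_-$ of the radical of $\gamma_\e$. We conclude that $N_\e$ is invariant under $A_\be$ and that the operators $L_r$, $r\in A_\be$, commute on it.

The operator $\partial_v$ maps $W^\e\cap A_-$ onto $W^\e\cap A_\e$. By Proposition~\ref{p:pair}(iii), for $w,w'\in W^\e\cap A_-$ the functional $\Phi_v(\partial_vw,\partial_vw',\cdot)$ on $A_-$ is a fixed nonzero multiple of $\gamma_\e(w,w',\cdot)$. So $N_\e$ is spanned by the vectors $\delta(p,q)v$ with $p,q\in A_\e$. For $r,r'\in A_\be$ we now have
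$$\delta(r,r')\delta(p,q)v=\delta(p,q)\delta(r,r')v\in N_0\cap N_1=0.$$
Therefore $\delta(r,r')N_\e=0$.

Since the pair is not solid, we can choose $\e$ with $N_\be\neq0$. Let $n\in N_\be$ be a common eigenvector for $A_\e$, and write $rn=\frac12\chi(r)n$. The equality $\delta(r,r')n=0$ says that $\chi$ is a homomorphism. It is nonzero because $L_{b_\e}$ is invertible on $N_\be$ by Lemma~\ref{l:v}(ii).

The space $W'$ is invariant under $A_\be$. If $v$ were orthogonal to $W'$, then so would be $N_\be$. This is impossible, as $n\in W'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:4}

The algebras listed in the theorem are Euclidean and spanned by primitive axes. For the converse, assume throughout this section that $A$ is simple and generated by Seress axes.

If $A_-(a)=0$ for an axis $a$, then $A_1$ and $A_0$ are ideals, so $a$ is zero or the identity. If this happens for all generators, then $A=\R$. So we assume that some Seress axis has $A_-\neq0$.

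\subsection{The solid case}

\begin{lem}\label{l:ideal}
Let $a$ be a Seress axis with $A_-\neq0$. Suppose that $A_-$ is spanned by vectors $v$ such that either $\Phi_v=0$ or $v=b_-$ for a Seress axis $b$. Then $A=A_-+(A_-^2)_1+(A_-^2)_0$.
\end{lem}
\begin{proof}
We show that the sum $I$ on the right is an ideal. Let $v$ be as in the hypothesis, $w\in A_-$, and $p,q\in A_\e$ with $q\perp I$. It suffices to prove that
$$(p(vw)_\e,q)=(q,v(pw)+(pv)w)-(\delta(p,q)v,w)$$
is zero. The first term vanishes, and so does the second if $\Phi_v=0$. If $v=b_-$, then $W\cap A_\e\subseteq(vA_-)_\e\subseteq I$ for the pair $a,b$. So $q\in W^\perp$, and Proposition~\ref{p:pair}(i) applies.
\end{proof}

\begin{lem}\label{l:one}
If $a$ is a Seress axis with $A_-\neq0$ and $\partial_v\in\kk$ for all $v\in A_-$, then $A$ is Jordan.
\end{lem}
\begin{proof}
The space $B=\{p\mid[L_p,L_q]\in\kk\text{ for all }q\in A\}$ is $K$-invariant and contains $a$. By~\eqref{eq:d}, it contains $A_-$ and all $(vw)_0-(vw)_1$ with $v,w\in A_-$. Lemma~\ref{l:sep} and the inclusion $A_-\subseteq B$ show that $(vw)_\e\in B$. Hence $B=A$ by Lemma~\ref{l:ideal}, and Lemma~\ref{l:jordan} applies.
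\end{proof}

\begin{prop}\label{p:solid}
If every pair of Seress axes is solid, then $A$ is Jordan.
\end{prop}
\begin{proof}
Let $S_1$ be the span of all Seress axes, and put $S_{k+1}=S_k+S_1S_k$. These spaces are $K$-invariant. We prove by induction on $k$ that $[L_x,L_z]\in\kk$ for $x\in S_1$ and $z\in S_k$. The case $k=1$ is the hypothesis.

For $k\geq2$ and $x,y_1,\dots,y_k\in S_1$, let $\Theta(x;y_1,\dots,y_k)$ be the class modulo $\kk$ of $[L_x,L_z]$, where $z=y_1(y_2(\cdots y_k))$. Since $[L_{y_i},L_{y_j}]\in\kk$ preserves each $S_l$, a permutation of the $y_i$ changes $z$ by an element of $S_{k-1}$. So $\Theta$ is symmetric in the $y_i$. For a Seress axis $y$, it has the following properties.
\begin{enumerate}[(a)]
\item $\Theta(x;y,\dots)=0$ if $x\in A_+(y)$. Indeed, here $z=yz'$ with $z'\in S_{k-1}$. With respect to $y$ we have $z=z'_1+\frac12z'_-$, and $z'_+,z'_-\in S_{k-1}$. So (a) follows from the induction hypothesis and Lemma~\ref{l:sep}.
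\item $\Theta(x;y,w,\dots)=0$ if $w\in A_-(y)$, because $yw=\frac12w$.
\item $\Theta(w;y,y_2,\dots)=-\Theta(y;w,y_2,\dots)$ if $w\in S_1\cap A_-(y)$. To see this, note that $\partial_w\in\kk$. By (a), $\Theta(y_t;y_t,y_2,\dots)=0$ for the Seress axes $y_t=\exp(t\partial_w)y$. Differentiate at $t=0$.
\end{enumerate}
Let $y$ and $y'$ be Seress axes. Since $S_1$ is invariant under the orthogonal involutions $\tau_y$ and $\tau_{y'}$, it is the sum of its intersections with $A_+(y)$, $A_+(y')$, and $A_-(y)\cap A_-(y')$. The map $\Theta(\,\cdot\,;y,y',\dots)$ vanishes on the first two by (a), and on the third by (c) and (b). Thus $\Theta=0$, which completes the induction.

Let $S$ be the union of the $S_k$, and let $a$ be a Seress axis with $A_-\neq0$. The space $S$ is invariant under $L_a$. For $v\in V=S\cap A_-$, the operator $\partial_v$ lies in $\kk$ and so preserves $S$. Put $B_\e=\{p\in A_\e\mid pV\subseteq V\}$. By~\eqref{eq:d}, we have $(V^2)_\e\subseteq S\cap A_\e\subseteq B_\e$. Moreover, $B_\e$ is a subalgebra, since $\delta(p,q)V=0$.

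Hence $B_1+B_0+V$ is a subalgebra containing $S$, and so it equals $A$. Therefore $V=A_-$, and Lemma~\ref{l:one} applies.
\end{proof}

\subsection{Primitive axes}

\begin{lem}\label{l:prim}
In the situation of Proposition~\ref{p:char}, there is a primitive axis $c\in A_\e$ such that $A_-(c)=W'$ and $rc=\chi(r)c$ for all $r\in A_\e$.
\end{lem}
\begin{proof}
The vector of $A_\e$ dual to $\chi$ satisfies $rc=\chi(r)c$, and $\chi$ is positive on it. Rescaling it, we get an idempotent $c$ with $\chi(c)=1$.

Let $W''$ be the orthogonal complement of $W'$ in $A_-$. Both spaces are invariant under $A_+$, so $W'W''=0$. For $w\in A_-$ and $w'\in W'$, the element $(ww')_\e$ equals $(w,w')c$ up to a fixed nonzero factor. Our main task is to show that $cW''=0$.

Let $v'\neq0$ be the component of $v$ in $W'$. Then $b_+v'=\frac12v'$. In a 2-dimensional module, the eigenvalue of $L_{b_+}$ on the line in $A_-$ is a diagonal entry of $L_b$. So it lies strictly between $\frac12$ and $\kappa$. Hence $v'\in W^\perp$.

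By Proposition~\ref{p:pair}(i), for $y,y'\in W''$ we have
$$0=\Phi_v(v',y,y')=(\partial_vv',yy').$$
By~\eqref{eq:d}, this means that $(vv')_0$ and $(vv')_1$ act on $W''$ in the same way. So $c$ acts on $W''$ as some element of $A_\be$. On $W'$ it acts as a scalar. Therefore, on $A_-$ the operator $L_c$ commutes with $L_r$ for all $r\in A_+$. It follows that $U=\{w\in A_-\mid cw\in W'\}$ is invariant under $A_+$. Moreover, $U$ is the common kernel of the operators $\delta(c,r)=(2L_r-\chi(r))L_c$, where $r\in A_\e$.

We claim that $u=d_-$ lies in $U$ for every Seress axis $d$. By Proposition~\ref{p:pair}(i), it suffices to show that $c$ is orthogonal to every 2-dimensional module $M$ of the pair $a,d$. Lemma~\ref{l:v}(iv) gives $2(pu,qu)=(pq,u^2)$ for $p,q\in A_\e$, and $d^2=d$ gives $(u^2)_\e=d_\e-d_\e^2$. So, with $\lambda=\chi(d_\e)$,
$$d_\e c=\lambda c,\qquad (u(uc))_\e=\tfrac12\lambda(1-\lambda)c.$$
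Suppose that $c$ has a nonzero component in $M$. In an orthonormal eigenbasis of $L_a$, the matrix of $L_d$ on $M$ then has a diagonal entry $\lambda$ and an off-diagonal entry $\rho\neq0$ with $\rho^2=\frac12\lambda(1-\lambda)$. Its eigenvalues are $\frac12$ and $\kappa\in\{0,1\}$. Hence
$$0=(\lambda-\tfrac12)(\lambda-\kappa)+\rho^2=\tfrac12(\lambda-\kappa)^2.$$
Thus $\lambda=\kappa$ and $\rho=0$, a contradiction. The claim is proved.

The subalgebra $A_++U$ contains all generators, so $U=A_-$ and $cW''=0$. The eigenspaces of $L_c$ for $1$, $\frac12$, and $0$ are therefore $\R c$, $W'$, and $\ker\chi+W''+A_\be$. We have $A_0(c)W'\subseteq W'$ and $(W'W',W')=0$, so the fusion rules hold.
\end{proof}

\begin{prop}\label{p:reduction}
If $A$ is not Jordan, then it is spanned by primitive axes. Moreover, every Seress axis other than zero and the identity has the form $c$ or $1-c$ for a primitive axis $c$.
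\end{prop}
\begin{proof}
By Proposition~\ref{p:solid} and Lemma~\ref{l:prim}, the span $S$ of the primitive axes is nonzero. Let $a$ be a primitive axis and $b$ a Seress axis with $v=b_-\neq0$. Since $b_1\in\R a$, Lemma~\ref{l:v}(ii) shows that the pair has a single angle $\f$. The axes $x_{\pm2}$ are primitive, so $2\cos\f\,v=(x_2)_-=\frac12(x_2-x_{-2})\in S$. If $\f=\pi/2$, then the pair is solid by Proposition~\ref{p:pair}, and $v=2\partial_va\in S$. So $v\in S$ in all cases, and $S=A$ by Lemma~\ref{l:span}.

Now let $a$ be any Seress axis with $A_-\neq0$. By Lemma~\ref{l:one}, it forms a non-solid pair with some primitive axis. Take $c$ from Lemma~\ref{l:prim}. Applied to $c$, Lemma~\ref{l:ideal} gives $A=\R c+W'+A_\be$. So $A_\e=\R c$ and $A_-=W'$. If $\e=1$, then $a=c$. If $\e=0$, then $a+c$ is the identity of $A$.
\end{proof}

\subsection{Algebras spanned by primitive axes}

The following statement completes the proof of Theorem~\ref{thm:1}.

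\begin{prop}\label{p:class}
Suppose that $A$ is not Jordan, and let $X$ be the set of its primitive axes. Then $A=M(G,D)$ for a finite 3-transposition group of Moufang type, and $X=D$.
\end{prop}
\begin{proof}
Let $a,b\in X$ be distinct. Then $b_1=\frac{(a,b)}{(a,a)}a$, $ab=b_1+\frac14(b-\tau_ab)$, and $(b_-,b_-)=2(a,b_1-b_1^2)$. So $(a,b)=0$ implies $ab=0$. Otherwise the pair has one angle $\f$, and $2(a,b)=(1+\cos\f)(a,a)$. By symmetry, $(a,a)=(b,b)$ in this case.

Each connected component of the non-orthogonality graph on $X$ spans an ideal. So this graph is connected, and we may assume that $(a,a)=1$ on $X$. If $(a,b)\neq0$, then $a$ and $b$ generate the Jordan algebra of real symmetric $2\times2$ matrices~\cite{HRS}. If $(a,b)\neq\frac14$,the pair is solid~\cite[Theorems~1.1 and~1.2]{Des}. If $(a,b)=\frac14$, the formula for $ab$ gives $\tau_ab=\tau_ba$, and so $(\tau_a\tau_b)^3=1$.

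\smallskip
{\it Step 1: blocks.} Call the orbits $X_i$ of the identity component of $K$ on $X$ {\it blocks}. If $a,b$ is a solid pair with $(a,b)\neq0$, then $\exp(t[L_a,L_b])$ moves $a$ to $b$ for some $t$. So axes from different blocks have inner product $0$ or $\frac14$. By continuity, this value depends only on the two blocks, and we call them {\it adjacent} if it is $\frac14$. Since $X$ lies on the unit sphere, there are finitely many blocks.

All pairs in one block are solid. Indeed, $\Phi_{[L_a,L_b]}$ is analytic on the connected manifold $X_i\times X_i$ and vanishes near the diagonal. So $X_i$ spans a subalgebra $J_i$, which is Jordan by Lemma~\ref{l:jordan}. It is simple because $X_i$ is connected. Its inner derivations extend to $A$, so $X_i$ consists of all primitive axes of $J_i$. Since $A$ is not Jordan, there is more than one block.

For $a\in X_i$, the permutation $t_i$ of the blocks induced by $\tau_a$ depends only on $i$. It fixes $i$ and the blocks not adjacent to $i$, and $t_i(j)=t_j(i)$ for adjacent blocks. These rules show that the $t_i$ are distinct. They form a class of 3-transpositions whose diagram is the adjacency graph. In particular, all $J_i$ have the same rank $r$. Their identities $e_i$ satisfy $(e_i,e_i)=r$, and $(e_i,e_j)=r^2/4$ for adjacent blocks. Hence the least eigenvalue of the diagram is at least $-4/r$.

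If $r=1$, then $A$ is the factor of the Matsuo algebra of this group by the radical of its form. By Lemma~\ref{l:spectra}(i), the group is of Moufang type. So the radical is zero and we are done. Assume from now on that $r\geq2$. We derive a contradiction.

\smallskip
{\it Step 2: the blocks have odd dimension.} Let $X_i$ and $X_j$ be adjacent, and take distinct $b,b'\in X_j$. The map $\tau_b\tau_{b'}$ preserves $X_i$ and is homotopic to the identity on it. It has no fixed point there, since $\tau_ba=\tau_{b'}a$ means $\tau_ab=\tau_ab'$. By the Lefschetz theorem, the Euler characteristic of $X_i$ is zero. The least eigenvalue of a graph with an edge is at most $-1$, so $r\leq4$. Therefore either $r=2$ and $X_i$ is a sphere of odd dimension, or $r=4$ and $X_i=\R P^3$.

\smallskip
{\it Step 3: the group is symmetric.} Suppose that the group is of Moufang type and there are more than three blocks. Choose axes $a,b,c$ in three blocks that do not form a line of the Fischer space. These blocks generate a plane of nine blocks. The relations
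$$(\tau_a\tau_b)^3=(\tau_b\tau_c)^3=(\tau_a\tau_c)^3=(\tau_a\tau_b\tau_c\tau_b)^3=1$$
define an action of $H=3^{1+2}{:}2$ on $\kk$. The nine involutions of $H$ act as Miyamoto involutions of axes from these nine blocks.

The map $E\mapsto Ea$ identifies the $(-1)$-eigenspace of $\tau_a$ on $\kk$ with the tangent space of the block at $a$. So this eigenspace has odd dimension. On the complement to its fixed space, the centre of $H$ defines an $H$-invariant complex structure. Hence $\tau_a$ negates a nonzero vector of the fixed space, on which $H$ acts through $3^2{:}2$. In every irreducible representation of $3^2{:}2$, each involution acts in the same way as some other involution.

So there are axes $x,y$ in adjacent blocks and a nonzero $E\in\kk$ negated by both $\tau_x$ and $\tau_y$. Then $E$ commutes with $\tau_x\tau_y$. For $x'=\exp(tE)x$, the element $\tau_{x'}\tau_y=\exp(2tE)\tau_x\tau_y$ must have order $3$ for all $t$. This forces $E=0$, a contradiction.

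By Lemma~\ref{l:spectra}(ii), the blocks therefore correspond to the transpositions of $\Sym(m)$ with $m\geq3$. Moreover, $m=3$ if $r=4$.

\smallskip
{\it Step 4: the case $r=2$.} Index the blocks by pairs $kl$. The Gram matrix of the $e_{kl}$ shows that $e_{kl}=f_k+f_l$ for orthonormal vectors $f_1,\dots,f_m$ in their span. Let $V_{kl}$ be the orthogonal complement of $e_{kl}$ in $J_{kl}$, so that $V_{kl}^2\subseteq\R e_{kl}$.

For $a\in X_{kl}$, the map $\tau_a$ is an isomorphism from $J_{ln}$ to $J_{kn}$. Hence $ae_{ln}=\frac14(2a+e_{ln}-e_{kn})$, and $ay=\frac14(y-\tau_ay)$ for $y\in V_{ln}$. Applying this to $a$ and $e_{kl}-a$, we obtain
$$e_{kl}e_{ln}=f_l,\qquad e_{kl}y=\tfrac12y,\qquad V_{kl}V_{ln}\subseteq V_{kn}.$$
Blocks with disjoint indices annihilate each other. It follows that the $f_k$ are orthogonal idempotents. Also, $f_1$ acts on $V_{kl}$ as $\frac12$ if $1\in\{k,l\}$ and as $0$ otherwise. The products above now show that $f_1$ is a primitive axis. But its inner product with every axis in $X_{12}\cup X_{13}$ is $\frac12$, so it lies in both blocks, a contradiction.

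\smallskip
{\it Step 5: the case $r=4$.} There are three blocks, and each $J_i$ is the algebra of real symmetric $4\times4$ matrices. The map $X_1\times X_2\to X_3$, $(a,b)\mapsto\tau_ab=\tau_ba$, is induced by an orthogonal map of $\R^4$ in each argument. It lifts to a map $S^3\times S^3\to S^3$ and so extends to a bilinear product on $\R^4$ with $|xy|=|x||y|$. By the Hurwitz theorem, in suitable orthonormal coordinates in the three spaces this is the multiplication of quaternions.

In each block take the twelve axes given by the 24 Hurwitz units. These 36 axes span $A$ and are permuted by their Miyamoto involutions. The inner products of distinct ones are $0$ and $\frac14$, and both values occur. So $A$ is the factor of a Matsuo algebra by the radical of its form. This form is positive semidefinite, and the group is connected and not of Moufang type. By Lemma~\ref{l:spectra}(i), $A$ is Jordan. This is the final contradiction.
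\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Proposition~\ref{p:reduction}, a simple summand that is not Jordan would be generated by at most three primitive axes, possibly together with the identity. Such an algebra is Jordan by~\cite{GS}.
\end{proof}

\section{Axes without the Seress property}\label{sec:5}

\subsection{Proof of Theorem~\ref{thm:2}}

In this subsection $A$ is simple, generated by axes, and satisfies the Norton inequality. The first lemma is the standard consequence of this inequality, compare~\cite{MN}.

\begin{lem}\label{l:norton}
For every idempotent $e$, the spaces $A_1(e)$ and $A_0(e)$ are subalgebras and $A_1(e)A_0(e)=0$.
\end{lem}
\begin{proof}
For $p\in A_\e(e)$, the nonnegative quadratic form $q\mapsto(p^2,q^2)-(pq,pq)$ vanishes at $e$. So $e$ lies in its radical, which means that $ep^2=\e p^2$. For $s\in A_1(e)$ and $u\in A_0(e)$, we get $(su,su)\leq(s^2,u^2)=0$.
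\end{proof}

\begin{lem}\label{l:nsolid}
Every pair of axes $a,b$ is solid, and all its operators $R_\f$ lie in $\kk$.
\end{lem}
\begin{proof}
The span of the $x_k$ is invariant under $\partial_v$, and $[\partial_v,L_p]=L_{\partial_vp}$ for $p$ in this span by Lemma~\ref{l:v}(iv). So for $g=\exp(t\partial_v)$ we have $L_{ga}=gL_ag^{-1}$, and $ga$ is an idempotent. By Lemma~\ref{l:norton}, $((gp)(gq),gw)=0$ for $p,q\in A_+$ and $w\in A_-$. Differentiating at $t=0$, we obtain $\Phi_v(A_+,A_+,A)=0$.

The same holds with respect to $b$, so $\Phi_v=0$ by Lemma~\ref{l:vanish}(ii). Applying this to the pairs $a,x_m$, we get $R_\f\in\kk$.
\end{proof}

\begin{lem}\label{l:commuting}
If $a$ and $b$ are axes and $[L_a,L_b]=0$, then $c=ab$ is an axis and $A_1(c)\subseteq A_1(a)$.
\end{lem}
\begin{proof}
We have $b\in A_+(a)$ and $a\in A_+(b)$. So $c$, $a-c$, $b-c$, and $a+b-c$ are idempotents. Put $A_{\lambda\mu}=A_\lambda(a)\cap A_\mu(b)$, writing $-$ for $\frac12$. The operator $L_c$ preserves these spaces and equals $L_aL_b$ on all of them except possibly $A_{--}$. Write $A_{--}=Y_0\oplus Y_{1/2}\oplus Y$, where $L_c$ is $\lambda$ on $Y_\lambda$ and has only other eigenvalues on $Y$.

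Lemma~\ref{l:norton} for the four idempotents gives
$$A_{0-}A_{-0}+A_{1-}A_{-1}\subseteq Y_0,\qquad A_{1-}A_{-0}+A_{0-}A_{-1}\subseteq Y_{1/2}.$$
It also shows that $Y_0$ and $Y_{1/2}$ are invariant under $A_+(a)\cap A_+(b)$. Hence $Y^\perp$ is a subalgebra. It contains every axis $d$, because $(2L_c^2-L_c)d_-=\delta(c,c)d_-=0$ by Lemma~\ref{l:nsolid}. So $Y=0$, $A_1(c)=A_{11}$, and $A_{1/2}(c)=A_{1-}+A_{-1}+Y_{1/2}$.

The inclusion $A_{1-}A_{-1}\subseteq Y_0$ and the gradings by $\tau_a$ and $\tau_b$ show that the trilinear form vanishes on $A_{1/2}(c)$. The other fusion rules follow from Lemma~\ref{l:norton}.
\end{proof}

Let $Y$ now be the set of nonzero axes whose 1-eigenspace has the least dimension, and let $S$ be its span. Take $a\in Y$ and any axis $b$. By Lemma~\ref{l:nsolid}, $v=b_-=2\partial_va\in S$. We claim that $b_1\in\R a$.

If $v=0$, then $b_1=ab\in\{0,a\}$ by Lemma~\ref{l:commuting} and minimality. Otherwise take an angle $\f$ and put $a'=\exp(\pi R_\f)a\in Y$. Then $2L_{a'}-1=T_0-2X_\f$ commutes with $T_0$ and differs from it. So $aa'$ lies in both $\{0,a\}$ and $\{0,a'\}$, that is, $aa'=0$. Since $R_\f a=-v_\f$, the vector $a-a'$ is an eigenvector of $L_\sigma$. So is $a=L_a(a-a')$, and hence $b_1=2\sigma a+a\in\R a$.

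By Lemma~\ref{l:span}, $A$ is spanned by axes. Lemmas~\ref{l:nsolid} and~\ref{l:jordan} now show that $A$ is Jordan. \qed

\subsection{Proof of Theorem~\ref{thm:3}}

Let $C$ be a Euclidean algebra with an orthonormal basis $c_1,\dots,c_n$, where $n\geq1$. Let $J$ be the direct sum of three Euclidean Jordan algebras. The $k$-th has an orthonormal basis $1_k,u_k,u_k'$, where $1_k$ is its identity, $u_k^2=u_k'^2=1_k$, and $u_ku_k'=0$. Put
$$y_1=u_1+u_2+u_3,\qquad y_2=u_1'+u_2'+u_3',\qquad y_3=u_1'-u_2'+1_3,$$
$$p=u_1-u_2,\qquad q=u_1'+u_2'-2u_3',\qquad h=\tfrac12(1_1+1_2).$$
The elements $a_i=\frac12(1_J+y_i)$ are idempotents of $J$. They are orthogonal to $p$ and $q$, and $(a_i,h)=\frac12$. For each $i$, one of $p,q$ lies in $J_-(a_i)$ and the other lies in $J_+(a_i)$. Also $h\in J_+(a_i)$.

Let $V$ have an orthonormal basis $w_0,\dots,w_n$. Define a symmetric operator $T$ on $V$ by $Tw_0=w_0+w_1$ and $Tw_k=w_{k-1}+w_{k+1}$, where $w_{n+1}=0$. Let $z$ be one more unit vector, and form the orthogonal sum
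$$A=J\oplus V\oplus\R z\oplus C.$$
We define the product on $A$ by its symmetric trilinear form. On $J$ and on $C$ it is the given one. For $y,y'\in J$ and $w,w'\in V$, set
\begin{align*}
(yy',w)&=\big((y,p)(y',q)+(y,q)(y',p)\big)(w,w_0),& (ww',y)&=(w,w')(y,h),\\
(ww',c_k)&=(w,w_0)(w',w_k)+(w,w_k)(w',w_0),& (ww',z)&=(Tw,w').
\end{align*}
All other components are zero. Then $C$ is a subalgebra of $A$.

The operator $L_{a_i}$ acts on $J$ as before, on $V$ as $\frac12$, and on $\R z+C$ as zero. Each of the four new components is nonzero only on triples of eigenvectors of which exactly two lie in $A_-(a_i)$. So the $a_i$ are axes of $A$.

Let $B$ be the subalgebra they generate. It contains $1_J=2a_1+2a_2-4a_1a_2$, and hence the $y_i$. Multiplication by $y_i$ on $J$ is the same as in $J$. From
$$y_1y_3=u_3,\quad y_1u_3=1_3,\quad y_21_3=u_3',\quad y_2y_3=1_1-1_2+u_3'$$
we see that $B$ contains all $1_k$. So it contains $u_k=y_11_k$ and $u_k'=y_21_k$, and $J\subseteq B$. Next, $pq\in12w_0+J$ and $w_0^2=h+z$. Finally, $zw=Tw$ for $w\in V$, and $w_0w_k\in c_k+\R z$ for $k\geq1$. Hence $B=A$.

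Let $I$ be an ideal. The orthogonal projection on $I$ commutes with all multiplications, so it preserves $V=\bigcap_iA_-(a_i)$. Since $pw=2(w,w_0)q$ for $w\in V$, it also preserves $V\cap w_0^\perp$, and therefore $\R w_0$. Thus $w_0$ lies in $I$ or in $I^\perp$. An ideal containing $w_0$ contains $V$ and $q$. It then contains the elements $1_kq$, hence $J$, and then $z$ and $C$. So $A$ is simple. \qed

\subsection{A family spanned by axes}

Let $\beta$ be a nondegenerate alternating form on $\mathbb F_2^{2n}$, where $n\geq2$. Let $P_n$ be the real algebra with an orthonormal basis $\{x_u\mid u\in\mathbb F_2^{2n}\}$ and the product
$$x_ux_w=x_{u+w}\ \text{ if }\beta(u,w)=0,\qquad x_ux_w=0\ \text{ otherwise}.$$
This is the multiplication table of the Jordan algebra of complex Hermitian matrices of size $2^n$ in the Pauli basis, with all signs deleted.

\begin{prop}\label{p:polar}
The algebra $P_n$ is Euclidean, simple, and spanned by axes. It is not generated by Seress axes, and in particular not by primitive axes.
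\end{prop}
\begin{proof}
The form $(x_ux_w,x_t)$ is symmetric, and $x_0$ is the identity. For $a=\frac12(x_0+x_u)$, the spaces $A_+$ and $A_-$ are spanned by the $x_w$ with $\beta(u,w)=0$ and $\beta(u,w)=1$, respectively. So they define a grading. For $w,t\in u^\perp$ we have $x_u(x_wx_t)=(x_ux_w)x_t$. Hence $A_1$ and $A_0$ are ideals of $A_+$, and $a$ is an axis. These axes span $P_n$.

An ideal is invariant under their Miyamoto involutions, which separate the basis vectors. So a nonzero ideal contains some $x_w$, and then it contains $x_w^2=x_0$.

Take orthogonal hyperbolic pairs $e,f$ and $e',f'$, and let $a=\frac12(x_0+x_e)$. Then $s=x_{e'}+x_{e+e'}\in A_1$ and $t=x_{f'}-x_{e+f'}\in A_0$, while
$$[L_s,L_t]x_f=2x_{e+f+e'+f'}\neq0.$$
So $P_n$ is not Jordan. Its dimension $4^n$ is not a power of $3$, and the last claim follows from Theorem~\ref{thm:1}.
\end{proof}

\end{document}
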